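\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\let\epsilon\varepsilon
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{innercase}{Case}
\newenvironment{case}[1]{\renewcommand\theinnercase{#1}\innercase}{\endinnercase}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The threshold for monochromatic products in random integer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of integers is product-Schur if each of its $2$-colourings contains monochromatic $a,b,c$ with $ab=c$. Lid\'on, Mart\'inez, Morris and Ortega placed the threshold for the binomial random set $[n]_p$ to be product-Schur between $n^{-1/9-o(1)}$ and $n^{-1/11}$, and conjectured that the upper bound is the truth. We disprove this conjecture and determine the threshold: it is $n^{-1/10}(\log n)^{-2/5}$. We also show that the threshold is coarse.
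\end{abstract}

\maketitle

\section{Introduction}

Schur \cite{Schur} proved that, once $n$ is large in terms of $r$, no $r$-colouring of $[n]=\{1,\dots,n\}$ avoids a monochromatic solution to $a+b=c$. Rado \cite{Rado} later identified all systems of homogeneous linear equations that share this property. Applying Schur's theorem to the exponents of the powers of $2$ shows that the non-linear equation $ab=c$ has it too, even when the integer $1$ is excluded. This paper determines how sparse a random set of integers can be while still forcing a monochromatic product in every $2$-colouring.

\subsection{Random sets of integers}
Let $[n]_p$ be the random set that contains each element of $[n]$ independently with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. We call $p^*=p^*(n)$ the \emph{threshold} for an increasing property if $[n]_p$ a.a.s.\ has the property when $p=\omega(p^*)$ (the \emph{(1)-statement}) and a.a.s.\ lacks it when $p=o(p^*)$ (the \emph{(0)-statement}).

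For linear equations these thresholds are known. Graham, R\"odl and Ruci\'nski \cite{GRR} showed that $n^{-1/2}$ is the threshold for every $2$-colouring of $[n]_p$ to contain a monochromatic sum. The corresponding problem for Rado's theorem was solved by R\"odl and Ruci\'nski \cite{RR} and by Friedgut, R\"odl and Schacht \cite{FRS}.

\subsection{Monochromatic products}
A set of positive integers is \emph{product-Schur} if each of its $2$-colourings contains monochromatic $a,b,c$ with $ab=c$, where $a=b$ is allowed. Mattos, Mergoni Cecchelli and Parczyk \cite{MMP} proved that a single product appears in $[n]_p$ at the threshold $(n\log n)^{-1/3}$, and asked when $[n]_p$ becomes product-Schur. The best bounds we know of are due to Lid\'on, Mart\'inez, Morris and Ortega.

\begin{theorem}[\cite{LMMO}]\label{thm:old}
The threshold for $[n]_p$ to be product-Schur lies between $n^{-1/9-o(1)}$ and $n^{-1/11}$.
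\end{theorem}

They conjectured that the threshold is $n^{-1/11}$ \cite[Conjecture 5.1]{LMMO}. Our main theorem improves both bounds until they meet. In particular, the conjecture is false.

\begin{theorem}\label{thm:main}
Let $p^*=(n\log^4 n)^{-1/10}$. Then
\[
\lim_{n\to\infty}\Pr\bigl([n]_p\text{ is product-Schur}\bigr)=
\begin{cases}
0&\text{if } p=o(p^*),\\
1&\text{if } p=\omega(p^*).
\end{cases}
\]
\end{theorem}

By monotonicity, this follows from the next statement, which also shows that the threshold is coarse.

\begin{theorem}\label{thm:window}
There are constants $A,B>0$ such that, for every fixed $c>0$ and $p=cp^*$,
\[
1-e^{-Ac^{10}}-o(1)\le \Pr\bigl([n]_p\text{ is product-Schur}\bigr)\le 1-e^{-Bc^{10}}+o(1).
\]
\end{theorem}

\begin{remark}\label{rem:distinct}
As in \cite{LMMO}, the (1)-statement remains true if we insist on a monochromatic product with $a\ne b$.
\end{remark}

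The value of $p^*$ comes from the sets
\begin{equation}\label{eq:core}
\{y,\ u,\ v,\ uv,\ yuv,\ a,\ b,\ ab,\ abuv,\ yabuv\}.
\end{equation}
These have ten elements, and $[n]$ contains $\Theta(n\log^4n)$ of them. A typical such set is not product-Schur, but it cannot be coloured if $uv$, $yuv$ and $ab$ must share a colour. For the (1)-statement we show that the rest of $[n]_p$ forces exactly this. The main step is that all sufficiently small products in $[n]_p$ receive the same colour. Forcing colours by dilates of small patterns is an idea of Arag\~ao, Chapman, Ortega and Souza \cite{ACOS} that also drives the (1)-statement in \cite{LMMO}, though our patterns are different.

For the (0)-statement we start from a colouring close to the greedy one of \cite{LMMO}. Elements that are not products of other elements are red, and products are blue unless they are products of two products. This colouring already fails near $p=n^{-1/9}$. We repair it by turning some large red elements blue, which can create new faults and call for further repairs. To control this process we measure how unlikely a finite configuration is by a submodular function. It is modelled on the predimensions of Shelah and Spencer \cite{SS} and Hrushovski \cite{Hru}, and it extends the divisor-counting union bounds of \cite{LMMO}.

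\subsection*{Organisation}
Section \ref{sec:zero} proves the upper bound in Theorem \ref{thm:window}, and hence the (0)-statement. Section \ref{sec:one} proves the lower bound, and hence the (1)-statement. Section \ref{sec:conclude} discusses what remains open.

\subsection*{Notation}
We write $X\cdot Y=\{xy:x\in X,\,y\in Y\}$ and $t\cdot X=\{t\}\cdot X$. Logarithms are natural, and $n$ is assumed large. We use the divisor bound, which says that every integer in $[n]$ has at most $n^{o(1)}$ divisors, and Chernoff's bound, which says that a binomial variable of mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. We also use the inequalities of Harris and Janson (see \cite[Chapter 2]{JLR}): for a family $\cF$ of subsets of $[n]$,
\begin{equation}\label{eq:janson}
\prod_{F\in\cF}(1-p^{|F|})\le\Pr\bigl(\text{no $F\in\cF$ is contained in }[n]_p\bigr)\le e^{-\mu+\Delta/2}.
\end{equation}
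Here $\mu=\sum_{F\in\cF}p^{|F|}$, and $\Delta=\sum p^{|F\cup F'|}$ is summed over ordered pairs of distinct intersecting members of $\cF$.

\section{The (0)-statement}\label{sec:zero}

Fix $\epsilon=10^{-4}$, $\theta=10+\epsilon$ and $K=2^{10^4}$. The \emph{length} of a positive integer $x$ is
\[
\ell(x)=\theta\,\frac{\log x}{\log n}.
\]
Thus $\ell(xy)=\ell(x)+\ell(y)$, and elements of $[n]$ have length at most $\theta$. The \emph{primes of} a finite set $X$ are the primes dividing some element of $X$. An integer is \emph{supported on} $X$ if all its prime factors are primes of $X$. The \emph{weight} and the \emph{slack} of $X$ are
\[
w(X)=\sum_{q\text{ a prime of }X}\ell(q)\qquad\text{and}\qquad \delta(X)=w(X)-|X|.
\]
We abbreviate $w(\{x\})$ to $w(x)$.

\begin{definition}
A set $S\subseteq[n]$ is \emph{sparse} if $\delta(X)\ge0$ for every $X\subseteq S$ with $|X|\le K$.
\end{definition}

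\begin{definition}\label{def:forbidden}
Given integers $d,x,y,u,v\ge2$, put $h=xy$, $h'=uv$, $e=hh'$, $z=de$ and $X=\{d,x,y,u,v,h,h',e,z\}$. For $g\in\{x,y,u,v,h,h'\}$, the set $X\cup\{z/g\}$ is a \emph{forbidden configuration} if
\begin{enumerate}[(i)]
\item none of $d,x,y,u,v$ lies in $\{h,h',e,z\}$;
\item $z/g\notin X$;
\item $(u,v)=(x,y)$ in the case $h=h'$.
\end{enumerate}
\end{definition}

The upper bound in Theorem \ref{thm:window} is immediate from the following two propositions.

\begin{proposition}\label{prop:random}
There is a constant $B$ such that, for fixed $c>0$ and $p=cp^*$, with probability at least $e^{-Bc^{10}}-o(1)$ the set $[n]_p$ is sparse and contains no forbidden configuration.
\end{proposition}

\begin{proposition}\label{prop:colour}
A sparse set that contains no forbidden configuration is not product-Schur.
\end{proposition}

\subsection{Lack of forbidden configurations}

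\begin{proof}[Proof of Proposition \ref{prop:random}]
Let $r\le n^K$ be squarefree. For fixed $\xi>0$, the number of integers in $[n]$ whose prime factors all divide $r$ is at most
\[
n^\xi\prod_{q\mid r}(1-q^{-\xi})^{-1}=O_\xi(n^\xi r^\xi).
\]
So this number is $n^{o(1)}$, uniformly in $r$. If $|X|=j\le K$ and $\delta(X)<0$, then the product of the primes of $X$ is less than $n^{j/\theta}$. The expected number of such $X\subseteq[n]_p$ is therefore at most $n^{j/\theta+o(1)}p^j=o(1)$, and $[n]_p$ is a.a.s.\ sparse.

Write $\lambda=\log n$, $t_0=1/(p\lambda)$ and $h_0=1/(p^3\lambda^2)$. A.a.s.\ $[n]_p$ has no element of size at most $t_0$. The expected number of pairs $x,y\ge 2$ with $x,y,xy\in[n]_p$ and $xy\le h_0$ is $O(h_0\lambda p^3+h_0^{1/2}p^2)=o(1)$. It is thus enough to consider the family $\cF$ of forbidden configurations in $[n]$ with $d,x,y,u,v>t_0$ and $h>h_0$.

Let $r$ now be the number of distinct values among $d,x,y,u,v$. For $M\le n$, there are $O(M\lambda^{r-1})$ ways to choose $r$ positive integers with product at most $M$. If $h\ne h'$, the configuration has $r+5$ elements and the $r$ values have product at most $nt_0^{r-5}$. These configurations contribute
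\[
O\bigl(nt_0^{r-5}\lambda^{r-1}p^{r+5}\bigr)=O(n\lambda^4p^{10})
\]
to $\sum_{F\in\cF}p^{|F|}$. If $h=h'$, the configuration has $r+4$ elements. Since $dxy=z/h\le n/h_0$, the $r$ values have product at most $nh_0^{-1}t_0^{r-3}$, and the contribution is
\[
O\bigl(nh_0^{-1}t_0^{r-3}\lambda^{r-1}p^{r+4}\bigr)=O(n\lambda^4p^{10}).
\]
The implied constants are absolute and $n\lambda^4p^{10}=c^{10}$, so the lower bound in \eqref{eq:janson} completes the proof.
\end{proof}

\subsection{Sparse sets}
The rest of this section proves Proposition \ref{prop:colour}. Fix a sparse set $S$ without forbidden configurations. Every subset of $S$ whose slack we consider will have fewer than $K$ elements; this is checked in Lemma \ref{lem:run}. Note that $1\notin S$.

An element of $S$ is \emph{composite} if it lies in $S\cdot S$, and is an \emph{atom} otherwise. For each composite $k$ we fix $u,v\in S$ with $k=uv$, call them the \emph{leaves} of $k$, and put $T(k)=\{k,u,v\}$. More generally, a \emph{tree} for $z\in S$ is a rooted binary tree labelled by elements of $S$, with root $z$, in which each internal label is the product of the labels of its two children. For $g\in X\subseteq S$, the \emph{strength} of $(X,g)$ is
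\[
\kappa(X,g)=\ell(g)-\delta(X).
\]

\begin{lemma}\label{lem:basic}
Let $X,Y\subseteq S$.
\begin{enumerate}[(a)]
\item $\delta(X\cup Y)\le\delta(X)+\delta(Y)-\delta(X\cap Y)\le\delta(X)+\delta(Y)$.
\item Adding to $X$ an element of $S\setminus X$ supported on $X$ lowers the slack by $1$. Hence, if $\delta(X)<1$, then $X$ contains every element of $S$ supported on $X$.
\item At most $w(z)$ elements of $S$ divide a given $z\in S$. If $z$ is a perfect square, then $w(z)\le \ell(z)/2$.
\item The set $U$ of labels of a tree for $z$ with $m$ leaves has $\delta(U)\le\ell(z)-(2m-1)$. In particular, elements of $S$ have length at least $1$, and every composite $k$ has $\ell(k)\ge\kappa(T(k),k)\ge3$.
\item If $de=gk$, where $d,e$ are atoms, $g\in S$ and $k$ is composite, then $d,e\notin T(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the primes of $X\cap Y$ are primes of both $X$ and $Y$. Parts (b) and (c) follow from the definitions. Part (d) follows from (a) and (b) by induction on $m$, since the root is larger than every other label. For (e), if $k=uv$ and $d=u$, then $e=gv$ is composite.
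\end{proof}

We mostly use parts (a) and (b) in the following form. Suppose that $z=gg'$ with $g\in X$ and $g'\in X'$, and that $X^+$ arises from $X\cup X'$ by adding $j$ further elements of $S$ that divide $z$. Then
\begin{equation}\label{eq:key}
\delta(X^+)\le\ell(z)-\kappa(X,g)-\kappa(X',g')-j.
\end{equation}

\subsection{Seeds}
The initial faults of our colouring have the following form.

\begin{definition}
Suppose that $z_0\in S$ satisfies $z_0=a\bar a=kk'$, where $a\ge\bar a$ are atoms and $k,k'$ are composite. We call $X=\{z_0,a,\bar a\}\cup T(k)\cup T(k')$ a \emph{seed}, and write $k=xy$ and $k'=uv$ for the leaves. The seed is \emph{balanced} if $\kappa(Y,b)<4.05$ whenever $Y\subseteq X$ and $b\in Y\cap\{a,\bar a\}$.
\end{definition}

\begin{lemma}\label{lem:seed}
Every seed $X$ has $0\le\delta(X)\le\ell(z_0)-9\le1+\epsilon$. If $X$ is balanced, then
\begin{enumerate}[(a)]
\item $4.95<\ell(\bar a)\le\ell(a)<5.06$ and $\kappa(X,a)\ge4-\epsilon$;
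\item $\delta(Y)>0.9$ for every $Y\subseteq X$ that meets $\{a,\bar a\}$, and $a\ne\bar a$;
\item $x,y,u,v$ are atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(e), $a,\bar a\notin T(k)\cup T(k')$. If $a\ne\bar a$, then \eqref{eq:key} gives $\delta(X)\le\ell(z_0)-9$. If $a=\bar a$, then $k\ne k'$, so $z_0,a,k,k'$ and a leaf of $\min\{k,k'\}$ are five distinct elements. Thus $0\le\delta(X)\le\ell(z_0)/2-5$, which gives $\ell(z_0)\ge10$ and $\delta(X)\le\epsilon<\ell(z_0)-9$.

Now let $X$ be balanced. We have $4.05>\kappa(X,a)\ge9-\ell(\bar a)\ge 9-\theta/2$, which gives (a). The first part of (b) follows from (a) and the definition. It excludes $a=\bar a$, since then $\delta(X)\le\epsilon$.

For (c), suppose that $x=x'x''$ with $x',x''\in S$. This gives a tree for $z_0$ with leaves $x',x'',y,u,v$, whose labels have slack less than $2$. So one of $a,\bar a$ is a label. It must be $x'$ or $x''$, say $x'$, and then the other one is $b=x''yk'$. The set $Y=T(k')\cup\{y\}$ has slack at most $\ell(yk')-4$ and does not contain $b$. Hence
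\[
\delta(Y\cup\{b\})\le\ell(yk')-4+\ell(x'')-1=\ell(b)-5<0.06,
\]
contrary to (b).
\end{proof}

The next two lemmas restrict the ways in which a balanced seed can take part in a further fault.

\begin{lemma}\label{lem:inside}
Let $X$ be a balanced seed and let $z\in S\setminus X$ be supported on $X$. Suppose that $z=ag'=de$, where $g'$ is composite and $d,e$ are atoms different from $a$. Then $\ell(z)\ge8.05$.
\end{lemma}

\begin{proof}
We have $\delta(X)\ge1$ and $\delta(X\cup\{z\})<1$, so $g',d,e\in X$. As $\ell(g')<9$, Lemma \ref{lem:seed}(c) lets us assume that $g'=k$. Then $d,e\notin\{x,y\}$ by Lemma \ref{lem:basic}(e).

Suppose that $\ell(z)<8.05$ and $d\le e$. Then $d\ne\bar a$, so without loss of generality $d=u$ and $e\in\{u,v,\bar a\}$. From $z\bar a=z_0k$ we get $e\bar a=k^2v$.
\begin{itemize}
\item If $e=v$, then $\bar a=k^2$ is composite, which is false.
\item If $e=u$, then $w(z)<5$, but $z,a,k,x,u$ are five distinct divisors of $z$ in $S$.
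\item If $e=\bar a$, then $v$ is a perfect square. So $\ell(v)\ge2$ and $\delta(\{v\})\le\ell(v)/2-1\le\ell(v)-2$. Hence $\kappa(T(k'),k')\ge4$, and \eqref{eq:key} gives $\delta(X)\le\ell(z_0)-10<1$.
\end{itemize}
Each case is contradictory.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $X$ be a balanced seed and let $g'\in X'\subseteq S$. If an atom $f\in X\setminus\{a\}$ with $\ell(f)\ge4.5$ divides $ag'$, then $\delta(X\cup X')\le\delta(X')+0.7$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of elements of $X$ supported on $X'$. Applying Lemma \ref{lem:basic}(a) to $X$ and $X'\cup Z$ gives
\[
\delta(X\cup X')\le\delta(X')+\delta(X)-\delta(Z).
\]
If $Z$ meets $\{a,\bar a\}$, we are done by Lemma \ref{lem:seed}. So assume that none of $a,\bar a,z_0$ is supported on $X'$. Note that every prime factor of $f$ that is not a prime of $X'$ divides $a$.

Suppose first that $f=\bar a$. Then all primes of $X$ that are not primes of $X'$ divide $a$, so their total length is less than $5.06$. One of these primes divides $\bar a$. It therefore divides $a$, $\bar a$, $z_0$, one of $k,k'$, and one of the leaves. These are five distinct elements of $X\setminus X'$, so $\delta(X\cup X')\le\delta(X')+0.06$.

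Otherwise we may assume that $f=x$. Put $Y=T(k')\cup\{y\}$, so that $\delta(Y)\le6+\epsilon-\ell(x)<2$. Let $Q$ be the set of prime factors of $z_0$ that are not primes of $X'\cup Y$. If $Q$ is empty, then $\delta(X\cup X')\le\delta(X')+\delta(Y)-3$, because $z_0,a,\bar a\notin X'\cup Y$, and we are done.

Assume that $Q$ is not empty. Its members divide $x$, and hence $a$. So none of the five elements $x,k,z_0,a,\bar a$ lies in $X'\cup Y$, and
\[
\delta(X\cup X')\le\delta(X')+\delta(Y)+w(Q)-5.
\]
Let $Q'$ be the set of prime factors of $\bar a$ that are not primes of $Y$. By Lemma \ref{lem:seed}(b),
\[
0.9<\delta(Y\cup\{\bar a\})=\delta(Y)+w(Q')-1.
\]
The integer $\prod_{q\in Q}q\cdot\prod_{q\in Q'}q$ divides $a\bar a=xyk'$ and is coprime to $yk'$, so it divides $x$. Thus $w(Q)\le\ell(x)-w(Q')<\ell(x)+\delta(Y)-1.9$. We conclude that
\[
\delta(X\cup X')-\delta(X')<2\delta(Y)+\ell(x)-6.9\le5.1+2\epsilon-\ell(x)<0.7.\qedhere
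\]
\end{proof}

\subsection{The colouring algorithm}
We construct a set $G\subseteq S$ of candidates for the colour blue. Given $G$, call $z\in S$ \emph{open} if $z\in G\cdot G$ and $z=de$ for some $d,e\in S\setminus G$.

\begin{algo}\label{alg}
Start with $G$ equal to the set of composites. While there is an open element, perform the following round.
\begin{enumerate}[(1)]
\item Choose an open $z$ and $g,g'\in G$ with $z=gg'$. Declare $z$ \emph{treated}.
\item For each factorisation $z=de$ with $d\le e$ and $d,e\in S\setminus G$, select at least one of $d,e$, and possibly some other atoms, as specified in the proof of Lemma \ref{lem:run}.
\item Add all the selected atoms to $G$.
\end{enumerate}
When no open element remains, colour $G\setminus(G\cdot G)$ blue and the rest of $S$ red.
\end{algo}

A treated element is never open again, so the algorithm terminates. We call the atoms in $G$ \emph{exceptional}. Each will come with a certificate, which records why it is rare. A \emph{peak} is a composite of length greater than $7+\epsilon$. For $i\ge0$, put
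\[
\kappa_i=4.01+\frac{i}{1000}.
\]

\begin{definition}\label{def:cert}
A \emph{certificate} for an exceptional element $g$ is a set $X\subseteq S$ containing $g$, all of whose peaks have been treated, of one of three types.
\begin{itemize}
\item \emph{Balanced:} $X$ is a balanced seed and $g=a$.
\item \emph{Loose:} $|X|\le14$, $\delta(X)\le1+2\epsilon$, $\kappa(X,g)\ge4.05$, and $m/g$ is an atom for every peak $m\in X$ that is divisible by $g$.
\item \emph{Tight of rank $i\ge1$:} $|X|\le2^{i+5}-3$, $\delta(X)<1$, $\kappa(X,g)\ge\kappa_i$, and every atom in $X$ of length at least $4.999$ lies in $G$.
\end{itemize}
Balanced and loose certificates have rank $0$.
\end{definition}

A balanced certificate satisfies all the conditions for a loose one except the bound on the strength. Every exceptional element with a certificate has length at least $4.01$, and a certificate of rank $i$ has strength at least $\kappa_i-0.011\ge3.999$.

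\begin{lemma}\label{lem:run}
The selections in Algorithm \ref{alg} can be made so that each exceptional element has a certificate at the end of the round in which it joins $G$.
\end{lemma}

\begin{proof}
We use induction on the rounds. Each exceptional element keeps one of the certificates issued when it joined $G$. A tight certificate of rank $i$ has $\kappa_i\le\ell(g)\le\theta$, so $i<6000$. Every set formed from at most two existing certificates and a few more elements therefore has fewer than $K$ elements. This covers all the sets used here, including the new certificates, and all those used in Section \ref{sec:final}.

Consider a round with $z=gg'$, and a factorisation $z=de$ into atoms $d\le e$ outside $G$.

\begin{case}{1}[$g$ and $g'$ are composite]
Here $X=\{z,d,e\}\cup T(g)\cup T(g')$ is a seed, and its only peak is $z$. If it is balanced, select $e$ with certificate $X$. Otherwise there are $Y\subseteq X$ and $b\in Y\cap\{d,e\}$ with $\kappa(Y,b)\ge4.05$. Replacing $Y$ by $X$ if this lowers the slack, we may assume that $\delta(Y)\le1+\epsilon$. Select $b$ with the loose certificate $Y$.
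\end{case}

From now on $g$ is exceptional, with certificate $X$. Let $X'$ be the certificate of $g'$ if $g'$ is exceptional, and let $X'=T(g')$, of rank $0$, if $g'$ is composite. Write $\kappa=\kappa(X,g)$ and $\kappa'=\kappa(X',g')$, and let $i$ be the larger of the two ranks. Since $\ell(z)\ge4.01+3$, the element $z$ is a peak. It was not treated in an earlier round, so $z\notin X\cup X'$.

Unless stated otherwise, we put $X^+=X\cup X'\cup\{z,d,e\}$. Then $|X^+|\le2^{i+6}-3$, and all the peaks of $X^+$ have been treated. Put $\sigma=\min\{\ell(z)/2,\,4.999\}$. To \emph{tighten} means to select all the atoms in $X^+\setminus G$ of length at least $\sigma$, each with certificate $X^+$. These atoms include $e$. The new certificates are tight of rank $i+1$ provided that
\begin{equation}\label{eq:tight}
\delta(X^+)<1\qquad\text{and}\qquad\sigma-\delta(X^+)\ge\kappa_{i+1}.
\end{equation}
Since $\ell(z)-\sigma\le5.0011$, a sufficient condition for \eqref{eq:tight} is
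\begin{equation}\label{eq:suff}
\delta(X^+)\le\ell(z)-\kappa_i-5.003.
\end{equation}

\begin{case}{2}[$z$ is supported on the certificate of an exceptional one of $g,g'$]
By symmetry, let this certificate be $X$. Then $\delta(X)\ge1$, so $X$ is loose or balanced. Take $X^+=X\cup\{z\}$. This set has slack at most $2\epsilon$, so it contains $d$ and $e$.

We claim that $\ell(z)\ge8.05$. If $X$ is loose, then $\ell(g)=\kappa+\delta(X)\ge5.05$, which suffices. If $X$ is balanced and $g'$ is exceptional, then $\ell(z)>4.95+4.01$. The remaining case is Lemma \ref{lem:inside}. Thus $\sigma\ge4.025$, and \eqref{eq:tight} holds with $0$ in place of $i$. We tighten, obtaining certificates of rank $1$.
\end{case}

\begin{case}{3}[$g'$ is composite and $z$ is not supported on $X$]
We have $d,e\notin X'$ by Lemma \ref{lem:basic}(e), and at most one of the two factors $d,e$ lies in $X$.

If $d\ne e$ and neither lies in $X$, then \eqref{eq:key} gives $\delta(X^+)\le\ell(z)-\kappa-6$. This implies \eqref{eq:suff}, and we tighten.

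If $d=e$, choose a leaf $u\ne g$ of $g'$. One exists because $3\ell(g)>\theta$. Take $X^+=\{z,d,g,g',u\}$, which consists of five divisors of the square $z$. Then $\ell(z)\ge10$ and $\delta(X^+)\le\ell(z)/2-5\le\ell(z)-10$. So \eqref{eq:suff} holds with $0$ in place of $i$, and we tighten to obtain certificates of rank $1$.

It remains to consider $\{d,e\}=\{f,f'\}$ with $f\in X$ and $f'\notin X$. Now \eqref{eq:key} gives
\begin{equation}\label{eq:onenew}
\delta(X^+)\le\ell(z)-\kappa-5.
\end{equation}
We distinguish four possibilities.
\begin{itemize}
\item \emph{$X$ is loose.} Then \eqref{eq:onenew} implies \eqref{eq:suff}, and we tighten.

\item \emph{$X$ is tight.} As $f\notin G$, we have $\ell(d)\le\ell(f)<4.999$. Select only $e$, with certificate $X^+$. By \eqref{eq:onenew}, $\delta(X^+)<1$ and
\[
\kappa(X^+,e)\ge\kappa_i+5-\ell(d)\ge\kappa_{i+1}.
\]
An atom of $X^+\setminus X$ other than $e$ is either $d$ or a leaf of $g'$, and these leaves have length at most $\theta-4.01-1<4.999$. So the certificate is tight of rank $i+1$.

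\item \emph{$X$ is balanced and $\ell(f)\ge4.5$.} Lemma \ref{lem:overlap} gives $\delta(X\cup X')\le\ell(g')-2.3$. Adding $z$ and $f'$ gives $\delta(X^+)\le\ell(g')-4.3<\ell(z)-9.25$. This implies \eqref{eq:suff}, and we tighten.

\item \emph{$X$ is balanced and $\ell(f)<4.5$.} Select only $f'$, with certificate $X^+$. We have $|X^+|\le14$, and \eqref{eq:onenew} gives $\delta(X^+)\le1+2\epsilon$ and $\kappa(X^+,f')\ge9-\epsilon-\ell(f)>4.05$. The peaks of $X^+$ are $z$ and the peak $z_0$ of $X$. Since $z$ is not supported on $X$, neither is $f'$, so $f'$ does not divide $z_0$. Finally, $z/f'=f$ is an atom. So the certificate is loose.
\end{itemize}
\end{case}

\begin{case}{4}[$g'$ is exceptional and $z$ is supported on neither $X$ nor $X'$]
We tighten, so we need only verify \eqref{eq:tight}. We have $\kappa+\kappa'\ge\kappa_i+3.988$. If $d$ or $e$ lies outside $X\cup X'$, then \eqref{eq:key} with $j\ge2$ gives \eqref{eq:suff}. Otherwise $\{d,e\}=\{f,f'\}$ with $f\in X$ and $f'\in X'$, and
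\begin{equation}\label{eq:merge}
\delta(X^+)\le\ell(z)-\kappa-\kappa'-1.
\end{equation}
This gives \eqref{eq:suff} whenever $\kappa+\kappa'\ge\kappa_i+4.003$. That inequality holds if neither certificate is balanced, and also if one is balanced and the other is loose. By symmetry, we may therefore assume that $X$ is balanced and $X'$ is balanced or tight.

If $\ell(f)\ge4.5$, then Lemma \ref{lem:overlap} gives
\[
\delta(X^+)\le\delta(X')-0.3=\ell(z)-\ell(g)-\kappa'-0.3<\ell(z)-\kappa_i-5.2,
\]
which implies \eqref{eq:suff}. The same applies if $X'$ is balanced and $\ell(f')\ge4.5$. In all remaining cases $\ell(f)<4.5$ and $\ell(f')<4.999$, so $\ell(z)<9.5$ and $\sigma=\ell(z)/2$. Then \eqref{eq:merge} gives $\delta(X^+)<1$ and $\sigma-\delta(X^+)\ge\kappa_i+4.988-4.75>\kappa_{i+1}$, as required.
\end{case}

These cases are exhaustive, which completes the induction.
\end{proof}

\subsection{Lack of monochromatic products}\label{sec:final}

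\begin{proof}[Proof of Proposition \ref{prop:colour}]
Run Algorithm \ref{alg} as in Lemma \ref{lem:run}, and let $G$ be the final set. By construction there is no blue product. Suppose that $d$, $e$ and $z=de$ are all red.

As $z$ is composite, it lies in $G$. Since it is red, $z=gg'$ with $g,g'\in G$. As $z$ is not open, we may assume that $e\in G$. Since $e$ is red, $e=hh'$ with $h,h'\in G$. Elements of $G\cdot G$ have length at least $6$, so $\ell(d)<6$ and $d\notin G\cdot G$. Since $d$ is red, it follows that $d\notin G$. Hence
\begin{equation}\label{eq:notde}
g,g'\notin\{d,e,z\}.
\end{equation}
Choose $h,h'$ so that the later of the two joined $G$ as early as possible, where composites count as joining before the first round.

\begin{case}{A}[$h$ and $h'$ are composite]
Write $h=xy$ and $h'=uv$ for the leaves, and put $X=\{d,x,y,u,v,h,h',e,z\}$. This is the label set of a tree with five leaves, so $\delta(X)\le\ell(z)-9<2$. All of $d,x,y,u,v$ are atoms, as a tree with six leaves would force $\ell(z)\ge11$.

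We first show that $g\ne g'$. Otherwise $z$ is a square, so $|X\cup\{g\}|\le5$. The five atoms are not all equal, as then $w(z)\le\theta/5<4\le|X|$. Hence $X\cup\{g\}$ consists of $z,e,h$ and two atoms, which forces $h=h'$ and $g\in X$. But $g^2=dh^2$ gives $g>h$, so $g\in\{d,e,z\}$, contrary to \eqref{eq:notde}.

Since $g\ne g'$ and $\delta(X)<2$, we may assume that $g\in X$, and so $g\in T(h)\cup T(h')$. Suppose that $g'\in X$ too. As $gg'>hh'$, both lie in the same one of $T(h)$ and $T(h')$, say $T(h)$. They are distinct and $gg'>h$, so without loss of generality $\{g,g'\}=\{h,x\}$. Then $x=dh'$ is composite, which is false. Thus $g'=z/g\notin X$, and $X\cup\{g'\}$ is a forbidden configuration in $S$, a contradiction.
\end{case}

\begin{case}{B}[one of $h,h'$, say $h$, is exceptional]
Let $X$ be the certificate of $h$. Let $X'$ be the certificate of $h'$, or $T(h')$ if $h'$ is composite. Both $e$ and $z$ are peaks. We claim that
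\[
e,z\notin X\cup X'.
\]
This is clear for the set $T(h')$, so by symmetry it suffices to consider $X$. If $e\in X$, then $e$ was treated no later than the round in which $h$ joined $G$. So $e$ is a product of two elements that joined $G$ before that round, contrary to our choice of $h,h'$. If $z\in X$, then $e$ is supported on $X$ but is not in $X$, so $\delta(X)\ge1$. Then $X$ is balanced or loose, so $z/h=dh'$ is an atom, which is absurd. This proves the claim.

Put $Y=X\cup X'\cup\{d,e,z\}$. Since $\delta(\{d\})\le\ell(d)-1$, the claim and Lemma \ref{lem:basic} give
\[
0\le\delta(Y)\le\theta-\kappa(X,h)-\kappa(X',h')-3.
\]
It follows that $h'$ is composite, that $X$ is balanced, and that $\delta(Y)\le2\epsilon$. Thus $g,g'\in Y$, and by \eqref{eq:notde} they lie in $X\cup T(h')$.

The element $z$ is not supported on $X$, because $e,z\notin X$ and $\delta(X)<2$. So we may assume that $g\in T(h')$. Now $\ell(h')\le\theta-1-\ell(h)<4.1$. The leaves of $h'$ thus have length less than $3.1$, so they are not exceptional. By Lemma \ref{lem:basic}(d) they are not composite either. Therefore $g=h'$ and $g'=dh$.

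The composite $g'$ is too long to lie in $T(h')$, so $g'\in X$. Write the peak of the seed $X$ as $z_0=h\bar h=kk'$, with $\bar h$ an atom. As $\ell(g')<9$, Lemma \ref{lem:seed}(c) lets us assume that $g'=k$. But then $\bar h=dk'$ is composite, a contradiction.
\end{case}

So there is no red product either, and $S$ is not product-Schur.
\end{proof}

\section{The (1)-statement}\label{sec:one}

We begin with the two patterns that force colours.

\begin{lemma}\label{lem:patterns}
Suppose that $S$ is $2$-coloured without a monochromatic product.
\begin{enumerate}[(a)]
\item If $y,k,k',yk,kk',ykk'\in S$, then $k$, $k'$ and $yk$ do not all have the same colour.
\item Let $x_1,x_2,x_3,x_1x_2,x_2x_3\in S$, and suppose that for some integers $t,t'$,
\[
t\cdot\{1,x_1,x_2,x_1x_2,x_2x_3\}\subseteq S\qquad\text{and}\qquad t'\cdot\{1,x_3,x_2,x_1x_2,x_2x_3\}\subseteq S.
\]
Then $x_1x_2$ and $x_2x_3$ have the same colour.
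\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that $k,k',yk$ are blue. Then $y$ and $kk'$ are red, so $y\cdot kk'=yk\cdot k'$ can take neither colour.

For (b), suppose that the colours differ. The hypothesis is symmetric in $x_1$ and $x_3$, so we may assume that $x_2$ and $x_2x_3$ are red and $x_1x_2$ is blue. Then $x_3$ is blue.

Suppose that $x_1$ is blue. If $t$ is blue, then $tx_1$ and $tx_1x_2$ are red, so $x_2\cdot tx_1$ is a red product. If $t$ is red, then $tx_2$ and $tx_2x_3$ are blue, so $x_3\cdot tx_2$ is a blue product.

Suppose that $x_1$ is red. If $t'x_2$ is red, then $t'$ and $t'x_1x_2$ are blue, so $t'\cdot x_1x_2$ is a blue product. If $t'x_2$ is blue, then $t'x_2x_3$ is red. This makes $t'$ and $t'x_3$ blue, so $t'\cdot x_3$ is a blue product.
\end{proof}

Fix $c>0$, and put $p=cp^*$, $q=p/2$ and $s=n^{1/10}$. Thus $q=s^{-1+o(1)}$. The next lemma finds dilates of a given pattern.

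\begin{lemma}\label{lem:dilates}
Let $m_1,\dots,m_j$ be positive integers, and let $W$ be a set of positive integers with $m_i\cdot W\subseteq[n]$ for all $i$. With probability at least $1-\exp(-|W|q^j/(8j^2))$, at least $|W|q^j/(2j^2)$ elements $t\in W$ satisfy $t\cdot\{m_1,\dots,m_j\}\subseteq[n]_q$.
\end{lemma}

\begin{proof}
Each of the sets $t\cdot\{m_1,\dots,m_j\}$ meets at most $j^2$ of them, itself included. So at least $|W|/j^2$ of them are pairwise disjoint. These lie in $[n]_q$ independently, each with probability at least $q^j$, and Chernoff's bound applies.
\end{proof}

Call a set of the form \eqref{eq:core} a \emph{core} if
\[
y\in[s^{1.1},s^{1.11}],\quad u\in[s^{1.2},s^{1.21}],\quad a\in[s^{1.3},s^{1.31}],\quad v\in[s^{3},s^{3.01}],\quad n/2<yabuv\le n.
\]
Up to factors of $2$, the numbers $b$, $uv$, $ab$, $yuv$ and $abuv$ are then powers of $s$ with exponents in $[3.36,3.4]$, $[4.2,4.22]$, $[4.67,4.7]$, $[5.3,5.33]$ and $[8.89,8.9]$, respectively. So the ten elements of a core are distinct and occur in a fixed order, and a core determines its five variables.

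\begin{lemma}\label{lem:core}
There is an absolute constant $A>0$ such that $[n]_q$ contains a core with probability at least $1-e^{-Ac^{10}}-o(1)$.
\end{lemma}

\begin{proof}
Summing the number of choices of $b$ over $y,u,a,v$ shows that there are $(\frac12+o(1))n(10^{-3}\log n)^4$ cores. Their expected number in $[n]_q$ is therefore $\mu=(A+o(1))c^{10}$, where $A=2^{-11}10^{-12}$. By \eqref{eq:janson}, it suffices to show that for every core $F$,
\[
\sum_{F'}q^{|F'\setminus F|}=o(1),
\]
where the sum is over the cores $F'\ne F$ that meet $F$.

Given $F'$, let $J$ be the set of those variables of $F'$ that occur in a monomial whose value lies in $F$. Each of them divides an element of $F$, so there are $n^{o(1)}$ choices for their values. The cores $F'$ for which $J$ contains all five variables thus contribute at most $n^{o(1)}q=o(1)$.

For any other $J$, let $\nu$ be the number of monomials in \eqref{eq:core} that involve only variables from $J$. The monomial $yabuv$ is not among them. Charge $y$, $u$ and $a$ to themselves, charge $v,uv,yuv$ to $v$, and charge $b,ab,abuv$ to $b$. As $y,u,a\ge s^{1.1}$, $v\ge s^3$ and $b\ge s^{3.1}$, the product of the variables in $J$ is at least $s^{\nu+0.1}$. (If $J=\{v\}$, this holds because $\nu=1$.) So there are at most $s^{10-\nu-0.1+o(1)}$ choices for the other variables. Since $|F'\setminus F|\ge10-\nu$, these cores contribute at most $s^{-0.1+o(1)}$.
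\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:window}]
We may couple $[n]_p$ so that it contains $S=S_1\cup S_2$, where $S_1$ and $S_2$ are independent copies of $[n]_q$. By Lemma \ref{lem:dilates} and a union bound, $S_1$ a.a.s.\ has the following property.
\begin{itemize}
\item[(E)] Let $\alpha\in\{3.1,\,3.5,\,3.6,\,5.05\}$, let $1\le j<\alpha$, and let $m_1,\dots,m_j\le s^{10-\alpha}$ be positive integers. Then at least $s^{\alpha-j-0.01}$ integers $t\in(s^\alpha/2,s^\alpha]$ satisfy $t\cdot\{m_1,\dots,m_j\}\subseteq S_1$.
\end{itemize}
Fix an outcome of $S_1$ that satisfies (E) and contains a core. By Lemma \ref{lem:core}, it is enough to prove that $S$ is then a.a.s.\ product-Schur. Let $y,u,v,a,b$ be the variables of the core, and write $k=uv$ and $k'=ab$.

By (E), there are at least $s^{0.59}$ integers $m\in(s^{3.6}/2,s^{3.6}]$ with
\begin{equation}\label{eq:m}
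m,\ ym,\ ykm\in S_1,
\end{equation}
and at least $s^{1.49}$ integers $b'\in(s^{3.5}/2,s^{3.5}]$ with
\begin{equation}\label{eq:b}
b',\ ab'\in S_1.
\end{equation}
By the divisor bound, the set $W$ of their products $mb'$ has size at least $s^{2.08-o(1)}$. Its elements $t$ satisfy $yat\le s^{9.52}$. Apply Lemma \ref{lem:dilates} to $S_2$ and $W$, with the multipliers $a$ and $ya$. A.a.s.\ we find $m$ and $b'$ that satisfy \eqref{eq:m} and \eqref{eq:b} and for which, writing $k''=ab'$,
\begin{equation}\label{eq:mb}
mk'',\ ymk''\in S_2.
\end{equation}
Suppose now that $S$ has a $2$-colouring with no monochromatic product.

\smallskip
\emph{Small products share a colour.} Call a pair $(g,h)$ of distinct integers \emph{light} if $g,h,gh\in S_1$, $g\le s^{1.5}$ and $gh\le s^{4.9}$. We claim that the products of any two light pairs $(g,h)$ and $(g',h')$ have the same colour.

By (E) with $\alpha=3.1$, there is $x\in(s^{3.1}/2,s^{3.1}]$ with $x,gx,g'x\in S_1$. Consider the sequence
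\[
gh,\quad gx,\quad g'x,\quad g'h'.
\]
Its terms are at most $s^{4.9}$, and consecutive terms have the form $x_1x_2$ and $x_2x_3$ with $x_1,x_2,x_3\in S_1$. Property (E) with $\alpha=5.05$ and $j=5$ provides the integers $t,t'$ needed in Lemma \ref{lem:patterns}(b). So consecutive terms have the same colour, which proves the claim.

The pairs $(u,v)$, $(a,b)$, $(y,m)$ and $(a,b')$ are all light. We may therefore assume that $k$, $k'$, $ym$ and $k''$ are all blue.

\smallskip
\emph{The core cannot be coloured.} By \eqref{eq:mb}, Lemma \ref{lem:patterns}(a) applies to $(y,m,k'')$ in place of $(y,k,k')$. As $k''$ and $ym$ are blue, $m$ is red. Next, $ykm=ym\cdot k$ is a product of two blue elements, so it is red. Since $m\cdot yk=ykm$, the element $yk$ is blue. Now $k$, $k'$ and $yk$ are all blue, and the core contains $y$, $kk'$ and $ykk'$. This contradicts Lemma \ref{lem:patterns}(a), so $S$ is product-Schur.
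\end{proof}

In every product used in this argument the two factors are distinct, either by the definition of a light pair or because of their sizes. This justifies Remark \ref{rem:distinct}.

\section{Concluding remarks}\label{sec:conclude}

The conjecture in \cite{LMMO} rested on two beliefs: that the threshold is governed by a product-Schur configuration of bounded size, and that the configuration found there is the first to appear. The second fails, but the first is correct. The proof in Section \ref{sec:one} uses only boundedly many elements of $[n]_p$, so for $p=\omega(p^*)$ there is a.a.s.\ a product-Schur subset whose size is at most an absolute constant.

Theorem \ref{thm:window} does not determine the limiting probability at $p=cp^*$. We expect it to be $1-e^{-Cc^{10}}$ for some constant $C$. Finding $C$ would require deciding for which sizes of the five variables the rest of $[n]_p$ makes the set \eqref{eq:core} impossible to colour.

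We have not considered $r\ge3$ colours. There the bounds in \cite{LMMO}, which are expressed through Schur numbers, are far apart. Our two-colour threshold is set by a configuration that is not itself product-Schur, and whose colours are forced by more common configurations around it. It would be interesting to know whether the same happens for every $r$.

\end{document}
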